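\documentclass[final,3p,times]{elsarticle}
\biboptions{sort&compress}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{subclaim}{Claim}

\newenvironment{claimproof}
{\par\noindent\emph{Proof of the claim.}\ }
{\hfill $\triangleleft$\par}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MP}{mp}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ball}[2]{N_{#2}[#1]}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Exact Bounds and the Approximation Threshold for the Multipacking Number}
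\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{dominating broadcast} of a graph $G$ covers its vertices by balls of positive integer radii. The least possible sum of the radii is the broadcast domination number $\gamma_b(G)$. A \emph{multipacking} is a vertex set that has at most $r$ vertices in each ball of radius $r\geq1$. The largest size of such a set is the multipacking number $\MP(G)$.

In 2026, Islam proved that $\gamma_b(G)\leq2\MP(G)$. We strengthen this to $\rad(G)\leq2\MP(G)$ for every connected graph, with the single exception $(\MP(G),\rad(G))=(2,5)$. We then show that a connected graph with $\MP(G)=k$ and $\gamma_b(G)=R$ exists if and only if $k\leq R\leq2k$. This answers a question of Beaudou, Brewster, and Foucaud; the case $R=2k$ was open for every $k\geq3$. We also address Islam's question of whether Maximum Multipacking can be approximated in polynomial time with a factor below $2$. Such an algorithm would solve \textsc{3-SAT} with $m$ clauses in time $2^{\sqrt m(\log m)^{O(1)}}$. In contrast, we give a $(1+\eps)$-approximation algorithm that runs in quasi-polynomial time for every fixed $\eps>0$.
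\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

For a covering problem and its dual packing problem, a basic question is how far apart the two optima can be. A second question is whether this gap also limits what efficient algorithms can achieve. We study both questions for \emph{broadcast domination} and \emph{multipacking}. In the first problem, transmitters must reach every node of a network, and each transmitter costs as much as its range. In the second, we look for many nodes of which no transmitter reaches more than its cost.

Let $G=(V,E)$ be a connected graph with at least two vertices. We write $d(u,v)$ for the distance between $u$ and $v$, and $\ball{v}{r}=\{u\in V:d(u,v)\leq r\}$ for the \emph{ball} of radius $r$ with center $v$. The \emph{radius} $\rad(G)$ is the least $r$ for which some ball of radius $r$ equals $V$. The \emph{diameter} $\diam(G)$ is the largest distance in $G$.

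A \emph{dominating broadcast} is a function $f:V\to\{0,1,\ldots,\diam(G)\}$ such that the balls $\ball{v}{f(v)}$ with $f(v)>0$ cover $V$. The \emph{broadcast domination number} $\gamma_b(G)$ is the minimum of $\sum_v f(v)$ over these functions. The dual of the linear relaxation of this covering problem is
$$
\MP_f(G)=\max\Bigl\{\sum_{u\in V}y_u:\ y\geq0,\ \sum_{u\in\ball{v}{r}}y_u\leq r\ \text{ for all } v\in V \text{ and all integers } r\geq1\Bigr\}.
$$
Its binary solutions are the \emph{multipackings}, that is, the sets $M\subseteq V$ with $|M\cap\ball{v}{r}|\leq r$ for all $v$ and all $r\geq1$. The \emph{multipacking number} $\MP(G)$ is the largest size of a multipacking, and \emph{Maximum Multipacking} is the problem of finding one of this size. Weak duality and the broadcast from one central vertex give
\begin{equation}\label{eq:chain}
\MP(G)\leq\MP_f(G)\leq\gamma_b(G)\leq\rad(G).
\end{equation}

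\medskip
\noindent\textbf{Brief Survey:}
The two parameters go back to Erwin~\cite{erwin} and to Brewster, Mynhardt, and Teshima~\cite{bmt,teshima}. For $\MP(G)\geq2$, Hartnell and Mynhardt~\cite{hm} obtained $\gamma_b(G)\leq3\MP(G)-2$. Beaudou, Brewster, and Foucaud~\cite{bbf} obtained $\gamma_b(G)\leq2\MP(G)+3$ and conjectured that the additive constant can be removed. Islam~\cite{islam} proved this conjecture, together with the bound $\MP(G)\geq\floor{\rad(G)/2}$.

Connected graphs with $\gamma_b(G)=2\MP(G)$ were known only for $\MP(G)\leq2$. Beaudou, Brewster, and Foucaud~\cite{bbf} noted that even the case $\MP(G)=3$ was open, and they asked whether arbitrarily large connected graphs attain the bound. The closest result is due to Rajendraprasad, Sani, Sasidharan, and Sen~\cite{rsss}. They showed that hypercubes satisfy $\gamma_b(G)\geq2\MP(G)-O(\sqrt{\MP(G)})$.

On the algorithmic side, Heggernes and Lokshtanov~\cite{hl} showed that $\gamma_b(G)$ can be computed in polynomial time. Das, Islam, and Lokshtanov~\cite{dil} showed that computing $\MP(G)$ is NP-hard. Islam~\cite{islam} gave a linear-time $2$-approximation algorithm for Maximum Multipacking and asked whether a smaller factor is possible in polynomial time.

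\medskip
\noindent\textbf{Our Contribution:}
We first show that $\gamma_b(G)$ can be replaced by the larger parameter $\rad(G)$ in Islam's inequality, and we identify the only exception.

\begin{theorem}\label{thm:radius}
Every connected graph $G$ satisfies $\rad(G)\leq2\MP(G)$, unless $\rad(G)=5$ and $\MP(G)=2$.
\end{theorem}

The exception occurs for the hypercube $Q_5$~\cite{rsss}. In the exceptional case $\gamma_b(G)\leq4$ by~\cite{hm}, so Theorem~\ref{thm:radius} implies $\gamma_b(G)\leq2\MP(G)$. Islam proved the radius inequality when $\rad(G)\not\equiv5\pmod6$. We gain one vertex for each of the remaining radii $11,17,23,\ldots$. The proof starts from the two paths used in~\cite{bbf,islam}. Either one more vertex of these paths can be selected, or the paths can be rerouted so that they overlap. In the second case, a vertex far from the middle of their union can be added.

Our second theorem shows that no further gain is possible for any value of $\MP(G)$.

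\begin{theorem}\label{thm:pairs}
Let $k$ and $R$ be positive integers. There is a connected graph $G$ with $\MP(G)=k$ and $\gamma_b(G)=R$ if and only if $k\leq R\leq2k$. For each such pair, $G$ can be chosen with $\MP_f(G)=\gamma_b(G)=\rad(G)=R$.
\end{theorem}

Taking $R=2k$ answers the question of Beaudou, Brewster, and Foucaud. It also shows that the integrality gap $\MP_f(G)/\MP(G)$ attains the value $2$ on connected graphs, for every value of $\MP(G)$. The proof builds a graph from a set system. Every $k+1$ vertices of this graph lie in a ball of radius $k$, but each ball of radius less than $R$ contains only a few of certain distinguished vertices.

Next, we apply the same construction to a set system obtained from a Boolean formula. This shows that the two extreme cases of $\MP(G)\leq\gamma_b(G)\leq2\MP(G)$ are hard to tell apart.

\begin{theorem}\label{thm:hardness}
There is a deterministic algorithm that takes a $3$-CNF formula $\varphi$ with $m$ clauses, runs in time $2^{\sqrt m(\log m)^{O(1)}}$, and outputs a connected graph $G$ such that
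$$
\MP(G)=\begin{cases}\gamma_b(G),&\text{if $\varphi$ is satisfiable},\\ \gamma_b(G)/2,&\text{otherwise}.\end{cases}
$$
\end{theorem}

Theorem~\ref{thm:hardness} is unconditional. To derive a lower bound from it, we use Manurangsi's \emph{Almost-Exponential Time Hypothesis} (Almost-ETH)~\cite{manurangsi}. In one of its equivalent forms, it says that for no $\gamma>0$ can \textsc{3-SAT} with $m$ clauses be solved in time $O(2^{m^{1-\gamma}})$. We do not use the stronger Exponential Time Hypothesis, whose recent refutation is reported in~\cite{manurangsi}.

\begin{corollary}\label{cor:hardness}
Suppose that an algorithm finds a multipacking of size greater than $\MP(G)/2$ in every connected $n$-vertex graph $G$. If it runs in polynomial time, then \textsc{3-SAT} can be solved in time $2^{\sqrt m(\log m)^{O(1)}}$. If it runs in time $n^{O((\log n)^{1-\delta})}$ for some $\delta>0$, then Almost-ETH is false.
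\end{corollary}

Under Almost-ETH, the factor $2$ of Islam's algorithm is therefore optimal in polynomial time. One would like to base this conclusion on $\mathrm P\neq\mathrm{NP}$. Our last theorem shows that no factor above $1$ is NP-hard to achieve, unless all of NP can be solved in quasi-polynomial time.

\begin{theorem}\label{thm:qptas}
For every $0<\eps\leq1$, Maximum Multipacking has a deterministic $(1+\eps)$-approximation algorithm with running time $n^{O(\eps^{-6}\log^{13}n)}$ on $n$-vertex graphs.
\end{theorem}

\medskip
\noindent\textbf{Organisation:}
Section~\ref{sec:preliminaries} collects the known results that we need. Section~\ref{sec:radius} proves the radius bound. Section~\ref{sec:pairs} describes the set-system construction and determines the possible pairs $(\MP(G),\gamma_b(G))$. Section~\ref{sec:hardness} contains the reduction, and Section~\ref{sec:qptas} contains the approximation scheme. Section~\ref{sec:conclusion} lists open questions.

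\section{Preliminaries}\label{sec:preliminaries}

We work with finite simple undirected graphs. A path is \emph{isometric} if it is a shortest path between its ends. Any subset of a multipacking is again a multipacking. We write $t^+=\max\{t,0\}$, and $\one_A$ denotes the indicator function of a set $A$.

\begin{lemma}[\cite{bbf}]\label{lem:criterion}
A set $M\subseteq V(G)$ is a multipacking whenever each $T\subseteq M$ with $|T|\geq2$ contains two vertices at distance at least $2|T|-1$.
\end{lemma}

Part (i) of the next lemma is contained in Lemma~3 of~\cite{islam}. Part (ii) is the case $R=6k+3$ of Lemma~2 of~\cite{islam}, with the indices shifted.

\begin{lemma}[\cite{islam}]\label{lem:islam}
Let $G$ be a connected graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rad(G)\not\equiv5\pmod6$, then $\MP(G)\geq\ceil{\rad(G)/2}$.
\item If $(x_{-3k},\ldots,x_{3k+3})$ and $(z_0,\ldots,z_{6k+3})$ are isometric paths with $z_0=x_0$, then
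$$\{x_{3i}:-k\leq i\leq k+1\}\cup\{z_{3j}:k+2\leq j\leq2k+1\}$$
is a multipacking of size $3k+2$.
\end{enumerate}
\end{lemma}

We use Dinur's PCP theorem in its bounded-occurrence form, as stated in~\cite{manurangsi}.

\begin{lemma}[\cite{dinur}]\label{lem:pcp}
There are constants $\eta\in(0,1)$ and $\Delta$, and a polynomial-time algorithm, with the following property. Given a $3$-CNF formula $\varphi$ with $m$ clauses, the algorithm outputs a $3$-CNF formula $\psi$ with $N\leq m(\log m)^{O(1)}$ clauses in which each variable occurs in at most $\Delta$ clauses. If $\varphi$ is satisfiable, then so is $\psi$. Otherwise, every assignment falsifies at least $\eta N$ clauses of $\psi$.
\end{lemma}

Finally, we need Hoeffding's inequality~\cite{hoeffding}. If $Z$ is a sum of at most $s$ independent $\{0,1\}$-valued random variables and $t>0$, then each of the events $Z\geq\mathbb EZ+t$ and $Z\leq\mathbb EZ-t$ has probability at most $e^{-2t^2/s}$.

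\section{The Exact Radius Bound (Proof of Theorem~\ref{thm:radius})}\label{sec:radius}

By Lemma~\ref{lem:islam}(i), we may assume that $\rad(G)=R=6k+5$. If $k=0$, then two vertices at distance $5$ form a multipacking. Hence $\MP(G)\geq2$, and the theorem holds. From now on $k\geq1$, and we look for a multipacking of size $3k+3$.

Every vertex of $G$ is at distance at least $R$ from some other vertex. We can therefore choose isometric paths
$$P=(x_{-3k},\ldots,x_0,\ldots,x_{3k+3})\quad\text{and}\quad Q=(z_0,\ldots,z_R)\quad\text{with } z_0=x_0.$$
The triangle inequality gives
\begin{equation}\label{eq:cross}
d(x_i,z_j)\geq j-|i|.
\end{equation}
In particular, $d(x_{3k+3},z_{3k+5})\geq2$. We distinguish whether this inequality is strict.

\begin{lemma}\label{lem:apart}
If $d(x_{3k+3},z_{3k+5})\geq3$, then $\MP(G)\geq3k+3$.
\end{lemma}

\begin{proof}
Let $A=\{x_{3i}:-k\leq i\leq k+1\}$ and $B=\{z_{3j+2}:k+1\leq j\leq2k+1\}$. These sets are disjoint by~\eqref{eq:cross}, so $|A\cup B|=3k+3$. We apply Lemma~\ref{lem:criterion}. Let $T\subseteq A\cup B$ have size $t\geq2$, and let $D$ be the largest distance between two vertices of $T$. We must show that $D\geq2t-1$.

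If $T\subseteq A$ or $T\subseteq B$, then $D\geq3(t-1)\geq2t-1$. So assume that $\alpha=|T\cap A|$ and $\beta=|T\cap B|$ are positive. Put $I=\{i:x_{3i}\in T\cap A\}$ and $s=\min_{i\in I}|i|$. The set $T$ contains a vertex $z_j$ with $j\geq3k+2+3\beta$, so~\eqref{eq:cross} gives
\begin{equation}\label{eq:D}
D\geq3k+2+3\beta-3s.
\end{equation}

\medskip
\noindent\textbf{Case 1: $I\subseteq[-k,0]$ or $I\subseteq[0,k+1]$.}
Here $s\leq k+2-\alpha$, so~\eqref{eq:D} gives $D\geq3t-4$. This suffices for $t\geq3$. For $t=2$, inequality~\eqref{eq:cross} gives $D\geq5$ unless $T=\{x_{3k+3},z_{3k+5}\}$. For that pair, $D\geq3$ by hypothesis.

\medskip
\noindent\textbf{Case 2: $I$ has both a negative and a positive element.}
Here $\max I-\min I\geq2s+\alpha-2$, so $D\geq6s+3\alpha-6$. Adding twice~\eqref{eq:D} to this inequality gives
$$3D\geq6k-2+3\alpha+6\beta.$$
If $\alpha\leq2k+1$, then the right side is at least $6t-5$. Since $D$ is an integer, $D\geq2t-1$. If $\alpha=2k+2$, then $A\subseteq T$ and $D\geq6k+3$, which suffices for $t\leq3k+2$. Finally, if $t=3k+3$, then $D\geq d(x_0,z_R)=6k+5=2t-1$.
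\end{proof}

\begin{lemma}\label{lem:overlap}
If $d(x_{3k+3},z_{3k+5})=2$, then $\MP(G)\geq3k+3$.
\end{lemma}

\begin{proof}
Follow $P$ from $x_0$ to $x_{3k+3}$, go to $z_{3k+5}$ in two steps, and follow $Q$ to $z_R$. This walk has length $R=d(x_0,z_R)$, so it is an isometric path. After replacing $Q$ by this path, we have $z_i=x_i$ for $0\leq i\leq3k+3$.

Put $y_i=x_{3i}$ for $-k\leq i\leq0$ and $y_i=z_{3i}$ for $0\leq i\leq2k+1$. By Lemma~\ref{lem:islam}(ii), the set $Y=\{y_i:-k\leq i\leq2k+1\}$ is a multipacking of size $3k+2$. Moreover, $d(y_i,y_j)\leq3|i-j|$ for all $i$ and $j$.

Let $c=\ceil{k/2}$. Then $1\leq c\leq k$, and the numbers $c+k$ and $2k+1-c$ differ by at most one. Choose a vertex $w$ with $d(w,y_c)\geq R$. Every vertex of $Y$ is within distance $3(3k/2+1)<R$ of $y_c$, so $w\notin Y$. We show that $Y\cup\{w\}$ is a multipacking.

It suffices to consider a ball of radius $r$ that contains $w$ and exactly $t\geq1$ vertices of $Y$, and to prove that $2r\geq2t+1$. Let $s$ be the least value of $|i-c|$ over the vertices $y_i$ in this ball. Then
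\begin{equation}\label{eq:w}
2r\geq6k+5-3s.
\end{equation}
If $s=0$, we are done, because $t\leq3k+2$. Suppose that $s\geq1$. By the choice of $c$, all $2s-1$ integers $i$ with $|i-c|<s$ lie in $[-k,2k+1]$. Hence $t\leq3k+3-2s$.

If $s\geq2$, then $2t+1\leq6k+7-4s\leq6k+5-3s\leq2r$. If $s=1$ and $t\leq3k$, then~\eqref{eq:w} again suffices. If $s=1$ and $t=3k+1$, then the ball contains $Y\setminus\{y_c\}$. In this case $2r\geq d(y_0,y_{2k+1})=6k+3=2t+1$.
\end{proof}

Lemmas~\ref{lem:apart} and~\ref{lem:overlap} give $2\MP(G)\geq6k+6>\rad(G)$. This completes the proof of Theorem~\ref{thm:radius}.

\section{All Pairs of Multipacking and Broadcast Domination Numbers (Proof of Theorem~\ref{thm:pairs})}\label{sec:pairs}

The reduction of Das, Islam, and Lokshtanov~\cite{dil} represents the elements of a set system by distant vertices and its sets by centers of balls. We keep this idea, but our balls must also cover the auxiliary vertices of the construction. To arrange this, we take the vertices to be functions under the supremum norm, as in the classical Fr\'echet embedding of a metric space.

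Fix integers $1\leq k\leq R\leq2k$, and put
$$c=R-k\quad\text{and}\quad L=\floor{\log_2k}+1.$$
Thus $0\leq c\leq k<2^L$. Let $U$ be a finite set with $|U|\geq k$, and let $\F$ be a family of subsets of $U$. A \emph{weighting} is a function $\beta:\F\to\mathbb Z_{\geq0}$ such that
\begin{equation}\label{eq:weighting}
\bigl|\{F\in\F:\beta(F)>c/2^i\}\bigr|\leq i\qquad\text{for every integer } i\geq0.
\end{equation}
The cases $i=0$ and $i=L$ show that $\beta\leq c$ and that $\beta$ is positive on at most $L$ sets.

The vertices of the graph $G=G(U,\F,k,R)$ are the functions $w:U\to\{0,\ldots,R\}$ that can be written as a pointwise maximum
\begin{equation}\label{eq:vertex}
w=\max\Bigl\{a\one_{\{u\}},\ \max_{F\in\F}\beta(F)\one_F\Bigr\},
\end{equation}
where $u\in U$, $a\in\{0,\ldots,R\}$, and $\beta$ is a weighting. Two distinct vertices $w,w'$ are adjacent if $|w(x)-w'(x)|\leq1$ for every $x\in U$. For $x\in U$, we call the vertex $\hat x=R\one_{\{x\}}$ the \emph{terminal} of $x$. Counting the representations~\eqref{eq:vertex} gives
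\begin{equation}\label{eq:size}
|V(G)|\leq(R+1)\,|U|\,(1+k|\F|)^L,
\end{equation}
and $G$ can be built in time polynomial in this bound.

\begin{lemma}\label{lem:terminals}
The graph $G$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is connected, and $\rad(G)\leq R$.
\item A ball of radius less than $k$ contains at most one terminal. Consequently, $\MP(G)\geq k$.
\item If $B$ is a ball of radius less than $R$, then $\{x\in U:\hat x\in B\}$ is contained in the union of one singleton and at most $L$ members of $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is a vertex, then so is $(w-1)^+$, and the two are equal or adjacent. Repeating this step $R$ times leads to the zero function. This proves (i).

Each coordinate changes by at most one along an edge. Hence $\hat x\in\ball{w}{r}$ implies $w(x)\geq R-r$. Write $w$ as in~\eqref{eq:vertex}. If $r<k$, then $w(x)>c$, which forces $x=u$. It follows that any $k$ terminals form a multipacking, and (ii) holds. If $r<R$, then $w(x)>0$. So either $x=u$, or $x$ belongs to one of the at most $L$ sets on which $\beta$ is positive. This proves (iii).
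\end{proof}

Condition~\eqref{eq:weighting} is chosen to make the next lemma work. We can lower all current weights while raising the weight of a new set, and the number of sets in use stays at most $L$.

\begin{lemma}\label{lem:centers}
If every subset of $U$ with at most $k+1$ elements is contained in a member of $\F$, then $\MP(G)=k$.
\end{lemma}

\begin{proof}
We first show how to reach the function $c\one_{F^*}$ for a set $F^*\in\F$.

\begin{subclaim}\label{clm:fade}
If $w$ is as in~\eqref{eq:vertex} and $u\in F^*\in\F$, then $c\one_{F^*}$ is a vertex at distance at most $k$ from $w$.
\end{subclaim}

\begin{claimproof}
For $\tau=0,1,\ldots,k$, define
$$w_\tau=\max\bigl\{(w-\tau)^+,\ \min\{\tau,c\}\one_{F^*}\bigr\}.$$
Then $w_0=w$, and consecutive functions differ by at most one in each coordinate. Since $\beta\leq c\leq k$, the function $(w-k)^+$ vanishes outside $u$. Its value at $u$ is at most $R-k=c$. Hence $w_k=c\one_{F^*}$.

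It remains to check that each $w_\tau$ is a vertex. It has the form~\eqref{eq:vertex}, with $(a-\tau)^+$ in place of $a$ and with $\beta$ replaced by
$$
\beta_\tau(F)=\begin{cases}(\beta(F)-\tau)^+,&F\neq F^*,\\ \max\{(\beta(F)-\tau)^+,\min\{\tau,c\}\},&F=F^*.\end{cases}
$$
We verify~\eqref{eq:weighting} for $\beta_\tau$ and a given $i$. If $\min\{\tau,c\}\leq c/2^i$, then $\beta_\tau(F)>c/2^i$ implies $\beta(F)>c/2^i$. This holds for at most $i$ sets. Otherwise, $i\geq1$ and $\tau>c/2^i$. Then every $F\neq F^*$ with $\beta_\tau(F)>c/2^i$ satisfies $\beta(F)>c/2^{i-1}$. There are at most $i-1$ such sets, and $F^*$ adds at most one.
\end{claimproof}
\medskip

Take any $k+1$ vertices, and fix a representation~\eqref{eq:vertex} for each. By hypothesis, the corresponding elements $u$ lie in a common set $F^*\in\F$. By Claim~\ref{clm:fade}, these vertices lie in one ball of radius $k$, so they do not form a multipacking. Thus $\MP(G)\leq k$, and Lemma~\ref{lem:terminals}(ii) gives equality.
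\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The condition $k\leq R\leq2k$ is necessary by~\eqref{eq:chain} and Islam's inequality. Conversely, suppose that it holds. Put $\mu=1+L(k+1)$. Let $U$ have $R\mu$ elements, let $\F$ consist of all $(k+1)$-element subsets of $U$, and let $G=G(U,\F,k,R)$. Lemma~\ref{lem:centers} gives $\MP(G)=k$.

Assign the value $1/\mu$ to each terminal and $0$ to all other vertices. The total is $R$. By Lemma~\ref{lem:terminals}(iii), a ball of radius less than $R$ receives at most $1$. Every other ball receives at most $R$. Hence $\MP_f(G)\geq R$. Together with~\eqref{eq:chain} and Lemma~\ref{lem:terminals}(i), this gives $\MP_f(G)=\gamma_b(G)=\rad(G)=R$.
\end{proof}

Theorems~\ref{thm:radius} and~\ref{thm:pairs}, together with the example $Q_5$, also settle the corresponding question for the radius.

\begin{corollary}
For positive integers $k$ and $R$, a connected graph with $\MP(G)=k$ and $\rad(G)=R$ exists if and only if $k\leq R\leq2k$ or $(k,R)=(2,5)$.
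\end{corollary}

\section{Hardness of Approximation (Proof of Theorem~\ref{thm:hardness})}\label{sec:hardness}

We construct a set system from the formula and apply Section~\ref{sec:pairs} with $R=2k$. The elements are built from partial satisfying assignments, as in the reduction of Feige et al.~\cite{fglss}. The use of blocks of about $\sqrt m$ clauses follows the birthday repetition method of Aaronson, Impagliazzo, and Moshkovitz~\cite{aim}.

Apply Lemma~\ref{lem:pcp} to $\varphi$ to obtain $\psi$. By adding clauses on new variables and decreasing $\eta$ by a constant factor, we may assume that $\psi$ has exactly $p^2$ clauses. Here $p\leq\sqrt m(\log m)^{O(1)}$, and $p$ exceeds any constant that we need. Set
$$
k=p\ceil{\log_2p}^2,\qquad D=\ceil{\frac2\eta\ln(8k)},\qquad g=(k+1)D,\qquad \lambda=\ceil{\frac{12\Delta g(g+2)}{\eta p}}.
$$
Then $g=O(p\log^3p)$ and $\lambda=O(p\log^6p)$. The number $L=\floor{\log_2k}+1$ satisfies
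\begin{equation}\label{eq:Lp}
1+Lp\leq k.
\end{equation}

Divide the clauses into $p$ \emph{blocks} of $p$ clauses each. Let $V_j$ be the set of variables of block $j$, so $|V_j|\leq3p$. Let $U_0$ consist of the pairs $(j,\sigma)$ in which $\sigma:V_j\to\{0,1\}$ satisfies all clauses of block $j$. We assume for now that every block is satisfiable.

A \emph{pattern} is a pair $(j,\pi)$, where $\pi$ is an assignment to a subset of $V_j$. Its \emph{length} is the size of this subset. An element $(j,\sigma)\in U_0$ \emph{matches} $(j,\pi)$ if $\sigma$ extends $\pi$. Two patterns are \emph{consistent} if they agree on every variable that both assign. A set $\Pi$ of patterns is \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item it has at most $g$ patterns, and their total length is at most $\lambda$; and
\item every set of pairwise consistent patterns of $\Pi$ from distinct blocks has size less than $(1-\eta/2)p$.
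\end{enumerate}
Let $F_\Pi$ be the set of elements of $U_0$ that match some pattern of $\Pi$. Using Cartesian powers, define
$$U=U_0^D\quad\text{and}\quad\F=\{F_\Pi^D:\Pi\text{ is admissible}\}.$$
Note that $|U|\geq p^D\geq k$.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then there is a set $S\subseteq U$ of size $2k$ such that $|S\cap F|<p$ for every $F\in\F$.
\end{lemma}

\begin{proof}
Restricting a satisfying assignment of $\psi$ to the blocks gives a set $S_0\subseteq U_0$ of size $p$. The patterns matched by members of $S_0$ are pairwise consistent. By (b), $|S_0\cap F_\Pi|<(1-\eta/2)p$ for every admissible $\Pi$.

Choose $2k$ tuples from $S_0^D$, uniformly and independently. Fix $Z\subseteq S_0$ with $|Z|<(1-\eta/2)p$. Each tuple lies in $Z^D$ with probability at most $e^{-\eta D/2}\leq1/(8k)$. Hence at least $p$ tuples lie in $Z^D$ with probability at most $(2k)^p(8k)^{-p}=4^{-p}$. There are at most $2^p$ choices of $Z$. Also, two of the tuples coincide with probability at most $2k^2p^{-D}$. For large $p$ we have $2^{-p}+2k^2p^{-D}<1$, so some choice avoids all these events. The chosen tuples form the required set $S$.
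\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, then every subset of $U$ with at most $k+1$ elements is contained in a member of $\F$.
\end{lemma}

\begin{proof}
The entries of at most $k+1$ tuples form a set $X\subseteq U_0$ with $|X|\leq g$. It suffices to find an admissible $\Pi$ with $X\subseteq F_\Pi$.

Call $Y\subseteq X$ \emph{large} if its members come from distinct blocks and $|Y|\geq(1-\eta/2)p$. A variable is \emph{disputed} in $Y$ if two members of $Y$ give it different values.

\begin{subclaim}\label{clm:disputed}
Every large set has at least $\eta p^2/(2\Delta)$ disputed variables.
\end{subclaim}

\begin{claimproof}
Let $Y$ be large. Give each variable a value that it receives from some member of $Y$, or an arbitrary value if there is no such member. This assignment falsifies at least $\eta p^2$ clauses. At most $\eta p^2/2$ of them lie in blocks that are not represented in $Y$. Each of the others is satisfied by a member of $Y$, so it contains a disputed variable. The claim follows because each variable occurs in at most $\Delta$ clauses.
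\end{claimproof}
\medskip

Form a set $T$ by selecting each variable independently with probability $\theta=2\Delta(g+2)/(\eta p^2)$, which is less than $1$ for large $p$. Put
$$\Pi=\{(j,\sigma|_{T\cap V_j}):(j,\sigma)\in X\}.$$
Clearly $X\subseteq F_\Pi$ and $|\Pi|\leq g$. The expected total length of $\Pi$ is at most $3pg\theta\leq\lambda/2$. By Markov's inequality, (a) fails with probability at most $1/2$.

If (b) fails, then some large set has no disputed variable in $T$. By Claim~\ref{clm:disputed} and a union bound over the subsets of $X$, this has probability at most $2^ge^{-(g+2)}<1/2$. Hence $\Pi$ is admissible for some choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $G=G(U,\F,k,2k)$.

Suppose that $\varphi$ is satisfiable, and consider the $2k$ terminals of the set $S$ from Lemma~\ref{lem:yes}. By Lemma~\ref{lem:terminals}, a ball of radius $r<k$ contains at most one of them. By the same lemma and~\eqref{eq:Lp}, a ball of radius $r$ with $k\leq r<2k$ contains at most $1+Lp\leq r$ of them. These terminals therefore form a multipacking. Since $\rad(G)\leq2k$, we get $\MP(G)=\gamma_b(G)=2k$.

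If $\varphi$ is unsatisfiable, then Lemmas~\ref{lem:centers} and~\ref{lem:no} give $\MP(G)=k$.

The algorithm computes $\gamma_b(G)$ by the method of~\cite{hl} and outputs $G$ if $\gamma_b(G)=2k$. If $\gamma_b(G)\neq2k$, or if some block is unsatisfiable, then $\varphi$ is unsatisfiable. In that case the algorithm outputs $C_4$, which has multipacking number $1$ and broadcast domination number $2$. The output is correct in every case.

\medskip
\noindent\textbf{Running time.}
We have $|U|\leq(p8^p)^D=2^{O(p\log p)}$. The number of sets of patterns that satisfy (a) is $2^{O((g+\lambda)\log p)}=2^{O(p\log^7p)}$. For each of them, (b) can be tested by examining its at most $2^g$ subsets. By~\eqref{eq:size}, the graph $G$ has $2^{O(p\log^8p)}$ vertices, and all steps take time polynomial in this bound. The random choices above occur only in the analysis, so the algorithm is deterministic.
\end{proof}

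\begin{proof}[Proof of Corollary~\ref{cor:hardness}]
Run the assumed algorithm on the graph $G$ from Theorem~\ref{thm:hardness}. It returns more than $\gamma_b(G)/2$ vertices exactly when $\varphi$ is satisfiable. Since $\log n\leq\sqrt m(\log m)^{O(1)}$, the first statement follows. For the second, we may assume that $\delta<1$. The total running time is then at most $2^{m^{1-\delta/2}(\log m)^{O(1)}}$, which contradicts Almost-ETH.
\end{proof}

\section{A Quasi-Polynomial Approximation Scheme (Proof of Theorem~\ref{thm:qptas})}\label{sec:qptas}

We discard a few vertices and split the rest recursively into well-separated parts. We then combine multipackings of the parts, keeping one representative of each approximate intersection pattern with the balls. The tools are standard: ball growing~\cite{awerbuch}, hierarchies of separated clusters~\cite{mn}, merging and reducing small samples~\cite{matousek}, and trimming a dynamic program~\cite{ik}. They apply here because a ball that meets both sides of a split has a radius comparable to that of the whole part.

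The multipacking number is additive over components, so let $G=(V,E)$ be connected with $n\geq2$ vertices. We assume that $1/\eps$ is an integer and $\eps\leq1/6$, and we find a multipacking of size at least $(1-3\eps)\MP(G)$. Rescaling $\eps$ then gives the theorem. Set
$$
\ell=\ceil{\log_2n}+2,\qquad q=\frac{\ell^2}{\eps},\qquad\Gamma=q\ell,\qquad r_0=\frac{4\ell}{\eps^2},\qquad\delta=\frac1{8\ell^2\Gamma r_0}.
$$
The graph has at most $n^2$ distinct balls, and $n^2e^{-2\ell}\leq1/16$.

\begin{lemma}\label{lem:pieces}
For every integer $g\geq1$, one can compute in time polynomial in $n$ and $q$ families $\C_1,\ldots,\C_q$ of nonempty vertex sets, called \emph{pieces}, with the following properties. Distinct pieces of one family are at distance more than $g$. Each piece lies in a ball of radius $\Gamma g$. Each vertex is left uncovered by at most $\ell$ of the families.
\end{lemma}

\begin{proof}
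We build the families in turn. Each vertex starts with weight $1$, and its weight is doubled whenever a family leaves it uncovered. Write $\omega(A)$ for the current weight of a set $A$.

To build one family, start with $S=V$. While $S\neq\emptyset$, choose $v\in S$ and the least integer $i\geq0$ with
$$\omega\bigl(S\cap\ball{v}{(i+1)g}\bigr)\leq(1+1/q)\,\omega\bigl(S\cap\ball{v}{ig}\bigr).$$
Make $S\cap\ball{v}{ig}$ a piece, and delete $\ball{v}{(i+1)g}$ from $S$. All later pieces of this family are at distance more than $g$ from this one.

The uncovered vertices carry at most a $1/q$ fraction of the total weight. The total weight therefore never exceeds $n(1+1/q)^q<2^\ell$. In particular, no weight is doubled more than $\ell$ times. Finally, the minimality of $i$ gives $2^{i/q}\leq(1+1/q)^i\leq\omega(S\cap\ball{v}{ig})<2^\ell$, so $i\leq\Gamma$.
\end{proof}

A \emph{split tree} of a nonempty set $W\subseteq V$ is a rooted binary tree whose nodes are subsets of $W$. Its root is $W$, its leaves are singletons, and the two children of every other node partition that node. We also require that its height is at most $\ell^2$ and that
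\begin{equation}\label{eq:split}
\text{if a ball of radius $r\geq1$ meets both children of $S$, then $S$ lies in a ball of radius $4\Gamma r$.}
\end{equation}

\begin{lemma}\label{lem:trees}
One can compute in time polynomial in $n$ and $q$ sets $W_1,\ldots,W_q\subseteq V$, each with a split tree, such that every vertex lies outside at most $\eps q$ of them.
\end{lemma}

\begin{proof}
For $0\leq j\leq\ell-1$, let $\C^j_1,\ldots,\C^j_q$ be the families from Lemma~\ref{lem:pieces} with $g=2^j$. Let $W_a$ consist of the vertices covered by all of $\C^0_a,\ldots,\C^{\ell-1}_a$. Each vertex lies outside at most $\ell^2=\eps q$ of these sets. If some $W_a$ is empty, replace it by a singleton, whose split tree is trivial.

Fix any other index $a$, and let $\C^{-1}_a$ consist of all singletons. Since $2^{\ell-1}>\diam(G)$, the family $\C^{\ell-1}_a$ has only one piece. Given a node $S\subseteq W_a$ with $|S|\geq2$, let $j\in\{-1,\ldots,\ell-2\}$ be the largest index for which $S$ meets at least two pieces of $\C^j_a$. Divide the pieces that meet $S$ into two groups whose sizes differ by at most one, and split $S$ accordingly.

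The two children are at distance more than $2^j$. Hence a ball of radius $r$ that meets both has $2r>2^j$. The set $S$ lies in one piece of $\C^{j+1}_a$, and so in a ball of radius $\Gamma2^{j+1}<4\Gamma r$. This proves~\eqref{eq:split}. Along a path from the root, $j$ never increases, and each of its $\ell$ values is used at most $\ceil{\log_2n}$ times. Thus the height is at most $\ell^2$.
\end{proof}

Call two vertex sets $X$ and $X'$ \emph{close} if $|X|=|X'|$ and $\bigl||X\cap B|-|X'\cap B|\bigr|\leq2\delta|X|$ for every ball $B$.

\begin{lemma}\label{lem:close}
Let $s=\ceil{\ell/\delta^2}$. A family of vertex sets in which no two distinct members are close has at most $1+n^{s+1}$ members.
\end{lemma}

\begin{proof}
Given a nonempty set $X$, sample $s$ vertices from it, uniformly and independently. By Hoeffding's inequality, with probability at least $1-2n^2e^{-2\delta^2s}>0$, the fraction of the sample in every ball $B$ is within $\delta$ of $|X\cap B|/|X|$. Associate one such sample with $X$. Two sets with the same size and the same sample are close. There are at most $n$ sizes and $n^s$ samples.
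\end{proof}

The next lemma leaves room for the errors caused by replacing a set by a close one.

\begin{lemma}\label{lem:slack}
Every multipacking $M$ has a subset $M^*$ with $|M^*|\geq(1-2\eps)|M|$ such that $|M^*\cap\ball{v}{r}|\leq(1-\eps/2)r$ for all $v\in V$ and all integers $r\geq r_0$.
\end{lemma}

\begin{proof}
Delete each vertex of $M$ independently with probability $\eps$. By Markov's inequality, the size condition fails with probability at most $1/2$. A ball of radius $r\geq r_0$ contains at most $r$ vertices of $M$. By Hoeffding's inequality, more than $(1-\eps/2)r$ of them remain with probability at most $e^{-\eps^2r/2}\leq e^{-2\ell}$. For each distinct ball, only the least radius $r\geq r_0$ at which it occurs needs to be considered. The total probability of failure is thus at most $1/2+1/16<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
For each split tree from Lemma~\ref{lem:trees}, the algorithm works from the leaves to the root. At each node $S$, it computes a family $\T_S$ of multipackings of $G$ contained in $S$. At a leaf $S=\{v\}$, it sets $\T_S=\{\emptyset,\{v\}\}$. At a node $S$ with children $S_1$ and $S_2$, it lists all unions $X_1\cup X_2$ with $X_i\in\T_{S_i}$ that are multipackings. It scans this list and adds a set to $\T_S$ unless a close set has already been added. Finally, it returns a largest set found at any of the roots.

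Let $M$ be a maximum multipacking. By Lemma~\ref{lem:trees} and averaging, some index $a$ satisfies $|M\cap W_a|\geq(1-\eps)|M|$. Apply Lemma~\ref{lem:slack} to $M\cap W_a$ to obtain $M^*\subseteq W_a$ with $|M^*|\geq(1-3\eps)\MP(G)$. For a node $S$ of the split tree of $W_a$, put $m_S=|M^*\cap S|$, and let $h_S$ be the height of the subtree rooted at $S$.

\begin{subclaim}\label{clm:dp}
For every node $S$, some $X\in\T_S$ has size $m_S$ and satisfies $|X\cap B|\leq|M^*\cap S\cap B|+2\delta h_Sm_S$ for every ball $B$.
\end{subclaim}

\begin{claimproof}
At a leaf, take $X=M^*\cap S$. Otherwise, let $X_1$ and $X_2$ be given by induction for the two children, and put $Y=X_1\cup X_2$. Then $|Y|=m_S$, and every ball $B$ satisfies
\begin{equation}\label{eq:error}
|Y\cap B|\leq|M^*\cap S\cap B|+2\delta(h_S-1)m_S.
\end{equation}

We check that $Y$ is a multipacking. Let $B$ be a ball of radius $r\geq1$. If $B$ meets at most one child, then $|Y\cap B|\leq r$, because $X_1$ and $X_2$ are multipackings. Suppose that $B$ meets both children. Since $M^*$ is a multipacking, \eqref{eq:split} gives $m_S\leq4\Gamma r$. The last term of~\eqref{eq:error} is therefore at most $8\delta\ell^2\Gamma r=r/r_0$. If $r<r_0$, then $|Y\cap B|<r+1$, so $|Y\cap B|\leq r$. If $r\geq r_0$, then $|Y\cap B|\leq(1-\eps/2)r+r/r_0\leq r$.

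Hence $Y$ appears in the list for $S$, and $\T_S$ contains a set $X$ close to $Y$. Passing from $Y$ to $X$ preserves the size and adds at most $2\delta m_S$ to the bound in~\eqref{eq:error}.
\end{claimproof}
\medskip

At the root, Claim~\ref{clm:dp} gives a multipacking of size $|M^*|\geq(1-3\eps)\MP(G)$.

\medskip
\noindent\textbf{Running time.}
There are $q$ trees, each with fewer than $2n$ nodes. By Lemma~\ref{lem:close}, every family $\T_S$ has at most $1+n^{s+1}$ members. Both closeness and the multipacking property can be tested in polynomial time. Since $1/\delta=32\ell^6/\eps^3$, we have $s=O(\eps^{-6}\log^{13}n)$. The total time is $n^{O(s)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined all pairs $(\MP(G),\gamma_b(G))$ and all pairs $(\MP(G),\rad(G))$ that occur for connected graphs. Under Almost-ETH, the best approximation factor for Maximum Multipacking in polynomial time is exactly $2$. In quasi-polynomial time, every fixed factor above $1$ is attainable.

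Two quantitative questions remain. First, for a fixed factor between $1$ and $2$, the exponent of $n$ in the running time is at least $(\log n)^{1-o(1)}$ under Almost-ETH, and at most $O(\log^{13}n)$ by Theorem~\ref{thm:qptas}. Is $n^{O(\log n)}$ time sufficient? Second, by~\eqref{eq:size}, our graphs with $\MP(G)=k$ and $\gamma_b(G)=2k$ have at most $2^{O(k\log^2k)}$ vertices. What is the least order of a connected graph with these two values?

\end{document}
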